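# Exact Criterion for Freezing and Shielding under Global Quenches of Long-Range Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical mean-field theory and perturbation theory suggest that strong long-range hopping drops out of the quench dynamics of the Hubbard model. We prove this for every interaction strength, initial state and dimension, with or without disorder, and we determine exactly when it happens. A hopping term is shielded if and only if all but a vanishing fraction of its single-particle levels accumulate at one energy. For amplitudes $g/r^\alpha$ with $\alpha>0$ this means $g\to0$, however slowly. The worst-case error is then of order $g$, and the shortest lifetime of a frozen state is of order $1/g$. With Gaussian disorder, the double occupancy after an interaction quench converges to that of the infinitely coordinated Bethe lattice. The proofs rest on an operator-norm bound on the growth of perturbations that does not depend on the hopping.

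---

*Introduction:* Trapped ions, Rydberg arrays and atoms in optical cavities realize couplings that decay as $1/r^\alpha$ and can be driven far from equilibrium [1]. When $\alpha$ does not exceed the dimension $d$, these couplings are not summable and no light cone is guaranteed. Their effect can nevertheless be small. References [2,3] identified subspaces in which a system evolves as if they were absent, and called this *shielding*.

Arrufat-Vicente and Defenu [4] extended the idea to an interaction quench of a Hubbard chain with long-range hopping, whose $\alpha=0$ thermodynamics had been solved in Ref. [5]. Starting from the Fermi sea, they found that the clean chain *freezes*, while the disordered chain relaxes like the Bethe lattice. Their evidence is dynamical mean-field theory (DMFT) and second-order perturbation theory. They attributed both effects to the discreteness of the spectrum and conjectured a link with quasi-stationary states.

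Existing rigorous methods do not reach the disordered problem. Mean-field theorems [6,7] treat Kac-scaled couplings added to a local Hamiltonian, for restricted classes of initial states. Propagation bounds [8,9] need summable amplitudes, whereas Gaussian hopping on $N$ sites has $\sum_y|h_{xy}|\sim\sqrt N$. This work goes further in three respects:

1. Shielding is proved in operator norm, hence for all initial states, at any interaction strength and with explicit errors.
2. A necessary and sufficient condition is found, together with the exact order of the finite-size error and of the lifetime of frozen states.
3. The disordered quench of Ref. [4] is shown to have a thermodynamic limit, equal to the Bethe-lattice dynamics.

All proofs are given in the Supplemental Material.

*The model:* Consider spin-1/2 fermions on $N$ sites. For a Hermitian $N\times N$ matrix $a$, write $\hat a=\sum_{xy\sigma}a_{xy}c^\dagger_{x\sigma}c_{y\sigma}$. We compare

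$$H=\hat h+UD\qquad\text{and}\qquad H_T=H+\hat T,\qquad D=\sum_x n_{x\uparrow}n_{x\downarrow}.\tag{1}$$

The background $h$ may be zero, short-ranged, or a dense random matrix. We fix an $N$-independent energy $E>0$ with $\|h\|+|U|\le E$. Here $\|\cdot\|$ is the operator norm, and $\|\cdot\|_1$ will denote the trace norm.

The matrix $T$ is arbitrary. The main example is

$$T=\pm gK,\qquad K_{xy}=r_{xy}^{-\alpha}\ \ (x\ne y),\qquad K_{xx}=0,\tag{2}$$

with $N=L^d$ and $L$ even. The distance $r_{xy}$ is Euclidean on an open box, or the graph distance on a ring or torus. Kac's prescription gives $g\asymp L^{\alpha-d}$ for $\alpha<d$, $g\asymp1/\ln L$ for $\alpha=d$, and $g\asymp1$ for $\alpha>d$. Unscaled couplings have constant $g$.

Let $A(t)$ and $A_T(t)$ be the Heisenberg evolutions of $A$ under $H$ and $H_T$, with $t\ge0$. The quantity

$$\Delta_A(t)=N^{-1}\|A_T(t)-A(t)\|\tag{3}$$

is the largest effect of $T$ on $\langle A\rangle/N$ over all initial states.

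To specify the observables, let $\mathcal P_k$ be the polynomials of degree at most $k$ in $c$ and $c^\dagger$. Define the *sensitivity*

$$\ell(A)=\sup_{k\ge1}\ \sup_{0\neq X\in\mathcal P_k}\frac{\|[A,X]\|}{k\,\|X\|}.\tag{4}$$

This seminorm resembles the quantum Lipschitz constant of Ref. [10], but it does not depend on the single-particle basis. Extensive observables have sensitivity of order one. In particular $\ell(D)\le1$ and $\ell(\hat a)\le\|a\|$, and the sensitivity of any sum of bounded, even, local terms is bounded independently of $N$.

*Density of states:* Let $\varepsilon_n$ be the eigenvalues of $T$. The relevant property of this spectrum is

$$\delta=\min_\mu\frac1N\sum_{n=1}^N\min\{|\varepsilon_n-\mu|,E\}.\tag{5}$$

It tends to zero exactly when all but a vanishing fraction of the levels accumulate at one energy. An outlying level contributes at most $E/N$, however far away it lies.

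For the power law (2) there is a constant $C_0$, depending only on $\alpha$ and $d$, such that

$$\delta\le\|T\|_1/N\le2C_0\,g.\tag{6}$$

At $\alpha=0$ all levels but one coincide, so we also have $\delta\le E/N$ for every $g$.

*Freezing and quasi-stationary states:* We begin with the clean system, for which $H=UD$ is the atomic Hamiltonian.

**Theorem 1.** *Let $h=0$ and $T=\pm gK$.*

*(a) For every $U$ and $A$, $\ \Delta_A(t)\le12C_0\,g\,t\,\ell(A)$.*

*(b) For $U\ne0$ and all times, $\ \|D_T(t)-D\|/N\le4C_0\,g/|U|$.*

*(c) For $\alpha>0$ there are an eigenstate of $D$ and an observable with $\ell(A)\le1$ for which $\langle A\rangle/N$ has changed by at least $1/(32C_0^2)$ at time $1/(8C_0^2g)$.*

As $g\to0$, the double occupancy is therefore frozen forever, whatever the initial state. By (a), every eigenstate of $D$ is quasi-stationary: no extensive observable changes per site for $t\ll1/g$. By (c), this time scale cannot be improved. With Kac scaling and $0<\alpha<d$, the shortest lifetime is of order $L^{d-\alpha}$. This establishes a precise form of the link conjectured in Ref. [4]. Diverging lifetimes were found earlier for long-range Ising models [11].

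*Shielding at arbitrary interaction:* With a background, the interacting dynamics could amplify a subextensive perturbation into an extensive one. The next result limits this amplification.

**Theorem 2.** *For every Hermitian $h$, of any range and norm, and all $U$, $A$ and $t$,*

$$\ell(A(t))\le5\,e^{12|U|t}\,\ell(A).\tag{7}$$

*If $h=0$ or $U=0$, then $\ell(A(t))\le3\ell(A)$. If $h$ is bounded and of finite range, and $A$ is a sum of bounded, even, local terms, then $\ell(A(t))\le C(1+Et)^d$ with $C$ independent of $N$.*

The proof concatenates short-time expansions, as Kuwahara did for spin systems with summable couplings [12]. It also uses the fact that free evolution preserves the degree of a polynomial, as in Refs. [13,14]. For arbitrary hopping, Ref. [14] controls the expansion in Frobenius norm, that is, on average over states, and for $|U|t\lesssim1$. Its worst-case bounds need geometric locality. We obtain the operator norm without locality from Bernstein's inequality.

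Call a sequence of matrices $T$ *shielded* if $\sup_A\Delta_A(t)\to0$ as $N\to\infty$ for every $t$. The supremum runs over number-conserving $A$ with $\ell(A)\le1$.

**Theorem 3.** *Let $h$ and $U$ be arbitrary, with $\|h\|+|U|\le E$.*

*(a) For every $T$ and every number-conserving $A$,*

$$\Delta_A(t)\le\delta\left[\frac{4\ell(A)}{E}+16\int_0^t\ell(A(s))\,ds\right]\le\delta\left[\frac4E+80\,t\,e^{12|U|t}\right]\ell(A).\tag{8}$$

*(b) $T$ is shielded if and only if $\delta\to0$.*

*(c) For $T=\pm gK$ with $\alpha>0$, there is a one-body observable with $\ell(A)\le1$ such that*

$$\Delta_A(t)\ge\frac{gt}{4}\qquad\text{for}\quad t\le t_*=\frac1{8C_0(\|h\|+C_0g)}.\tag{9}$$

*Such a $T$ is shielded if and only if $g\to0$.*

Thus only the accumulation point matters, and the gaps between the remaining levels play no role. Kac-scaled hopping is shielded exactly for $\alpha\le d$, including the marginal case. Unscaled hopping is shielded only at $\alpha=0$. This is consistent with the difference between the two normalizations seen in Fig. 3 of Ref. [4].

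Equations (6), (8) and (9) also fix the worst-case finite-size error. With Kac scaling and $0<\alpha<d$ it is of order $L^{\alpha-d}$. In a chain this exceeds the $O(1/L)$ correction quoted in Ref. [4] for the Weiss field.

The time window grows as $\delta\to0$:

| Background | Shielding holds for |
|---|---|
| any bounded $h$, any $U$ | $\lvert U\rvert t\le c\ln(E/\delta)$, with $c<1/12$ |
| finite-range $h$, sums of local observables | $Et\ll(E/\delta)^{1/(d+1)}$ |
| $h=0$ or $U=0$ | $t\ll1/\delta$ |

*The disordered quench:* In the protocol of Ref. [4], the initial state also depends on $T$. Let $h$ be real symmetric with independent centered Gaussian entries, of variance $J^2/N$ off the diagonal and $O(1/N)$ on it. Prepare the half-filled Fermi sea of $h+T$, evolve it with $H_T$, and set $\mathcal D_N(t)=\langle D\rangle_t/N$.

Let $\mathcal D^{(z)}(t)$ be the double occupancy after the same quench on the infinite tree of coordination $z$, with nearest-neighbor hopping $-J/\sqrt z$ and no other hopping.

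**Theorem 4.** *For every $U$, the limit $\mathcal D_{\rm Bethe}(t)=\lim_{z\to\infty}\mathcal D^{(z)}(t)$ exists and is analytic in a strip around the real axis. If $\delta\to0$, then*

$$\mathcal D_N(t)\longrightarrow\mathcal D_{\rm Bethe}(t)\tag{10}$$

*in probability over the disorder, uniformly on bounded time intervals.*

The equivalence of random hopping and the Bethe lattice is familiar from diagrammatic and cavity arguments [15], and the Bethe-lattice quench was computed with DMFT in Ref. [16]. Theorem 4 proves the equivalence in real time, at any coupling and in the presence of long-range tails. The qualitative agreement reported in Ref. [4] is therefore an identity in the Kac-scaled limit.

*Conclusions and outlook:* For Hubbard fermions, the single spectral quantity $\delta$ decides whether a hopping term affects the macroscopic dynamics. Freezing is the case in which the remaining dynamics is atomic.

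The results concern extensive observables per site, and they do not exclude changes confined to a vanishing fraction of the sites. They also rely on Fermi statistics. For spins, Kac-scaled exchange survives as a mean field [6,7], so a statement uniform over initial states is not expected. We have not derived the DMFT equations for $\mathcal D_{\rm Bethe}$, and we do not know whether the logarithmic window is optimal for Gaussian disorder.

---

# Supplemental Material

## I. Growth of the sensitivity

### A. Commutators with polynomials

We use Bernstein's inequality [17]. If $f(\phi)$ is a finite sum of exponentials $e^{i\omega\phi}$ with real frequencies $|\omega|\le\Omega$, then $\sup|f'|\le\Omega\sup|f|$ on the real line.

**Lemma 1.** *Let $A=\sum_bA_b$, where the $A_b$ are even Hermitian operators on disjoint blocks of modes, in some orthonormal single-particle basis. If the spectrum of each $A_b$ lies in an interval of length $w$, then $\ell(A)\le w$.*

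*Proof.* The space $\mathcal P_k$ is basis independent, so we expand $X\in\mathcal P_k$ in monomials of the given modes. A monomial touches at most $k$ blocks and commutes with all other $A_b$. Under conjugation by $e^{i\phi A}$ it therefore oscillates with frequencies $|\omega|\le kw$.

By linearity, the same holds for $f(\phi)=\langle u|e^{i\phi A}Xe^{-i\phi A}|v\rangle$ with unit vectors $u,v$. Since $|f|\le\|X\|$, we get $|\langle u|[A,X]|v\rangle|=|f'(0)|\le kw\|X\|$. ∎

Taking eigenmodes as blocks gives $\ell(\hat a)\le\|a\|$. Taking sites gives $\ell(D)\le1$. Hence $\ell(H)\le E$.

Two further facts are needed. Conjugation by $e^{i\hat a}$ maps $\mathcal P_k$ isometrically onto itself, so it preserves $\ell$. Also, an even $W\in\mathcal P_4$ satisfies $[W,\mathcal P_1]\subset\mathcal P_3$, so the Leibniz rule gives $[W,\mathcal P_k]\subset\mathcal P_{k+2}$.

### B. Proof of Eq. (7)

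Up to a constant, $H=\hat h'+UW$ with $h'=h+U/2$ and

$$W=\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12).$$

By Lemma 1, the operators $W_s=e^{i\hat h's}We^{-i\hat h's}$ satisfy $\ell(W_s)\le1/2$.

Take $X\in\mathcal P_k$ with $\|X\|=1$, and a time $\tau$ with $|U|\tau\le1/8$. The operator

$$Y=e^{i\hat h'\tau}e^{-iH\tau}Xe^{iH\tau}e^{-i\hat h'\tau}$$

has norm one. Its Dyson series is $Y=\sum_{n\ge0}Y_n$, where

$$Y_n=(-iU)^n\int_{\tau>s_1>\dots>s_n>0}[W_{s_1},\dots[W_{s_n},X]\dots]\,d^ns\ \in\ \mathcal P_{k+2n}.$$

Applying the definition (4) to each commutator gives

$$\|Y_n\|\le\frac{(|U|\tau/2)^n}{n!}\,k(k+2)\cdots(k+2n-2)\le\binom{k/2+n-1}{n}8^{-n}\le2^{k/2}4^{-n}.\tag{S1}$$

The last step uses $\sum_n\binom{k/2+n-1}{n}2^{-n}=2^{k/2}$.

We apply (S1) only to the tail of the series. The head $\sum_{n\le k}Y_n$ lies in $\mathcal P_{3k}$. It equals $Y$ minus the tail, so its norm is at most $1+2^{-3k/2}/3$. For any operator $B$ it follows that

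$$\begin{aligned}\|[B,Y]\|&\le\ell(B)\Big[3k\big(1+\tfrac132^{-3k/2}\big)+2^{-3k/2}\sum_{j\ge1}(3k+2j)4^{-j}\Big]\\&=\ell(B)\Big[3k+2^{-3k/2}\big(2k+\tfrac89\big)\Big]\le4.03\,k\,\ell(B).\end{aligned}$$

Choose $B=e^{i\hat h'\tau}Ae^{-i\hat h'\tau}$. Then $\ell(B)=\ell(A)$ and $\|[B,Y]\|=\|[A(\tau),X]\|$. Since $4.03<e^{3/2}$, we obtain $\ell(A(\tau))\le e^{3/2}\ell(A)$ for every $A$. At most $8|U|t+1$ such steps reach time $t$, and $e^{3/2}<5$. This proves Eq. (7).

### C. Special backgrounds

For $U=0$ the evolution preserves $\ell$. For $h=0$ we have

$$c_{x\sigma}(t)=c_{x\sigma}\big[1+(e^{-iUt}-1)n_{x\bar\sigma}\big].$$

Thus $X(-t)\in\mathcal P_{3k}$ whenever $X\in\mathcal P_k$, which gives $\ell(A(t))\le3\ell(A)$.

Now let $h$ have finite range and $A=\sum_xO_x$. The fermionic Lieb–Robinson bound [8] implies that $O_x(t)$ is within $Ce^{vt-R}$ of an even Hermitian operator $O_{x,R}$ supported in the ball of radius $R$ around $x$, where $v=O(E)$. The balls of radius $R$ split into $O(R^d)$ families of disjoint balls. Set $R_0=\lceil vt\rceil+1$ and apply Lemma 1 to each family in

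$$A(t)=\sum_xO_{x,R_0}+\sum_{R>R_0}\sum_x(O_{x,R}-O_{x,R-1}).$$

This gives $\ell(A(t))\le C'\big(R_0^d+\sum_{R>R_0}R^de^{vt-R}\big)\le C''(1+Et)^d$, and completes Theorem 2. ∎

## II. Spectrum of the power-law matrix

**Lemma 2.** *For $\alpha>0$, $K=K_1+K_2$ with real symmetric $K_1,K_2$. The matrix $K_1$ is positive semidefinite with all diagonal entries $1/6$, and $\|K_2\|\le C_0$ uniformly in $L$.*

*Proof.* For $s>0$ the matrix $(e^{-sr_{xy}})$ is positive semidefinite. In Euclidean space this holds because the Fourier transform of $e^{-s|x|}$ is positive. On an even ring its eigenvalues are

$$\frac{(1-q^2)\big(1-(-1)^nq^{L/2}\big)}{1-2q\cos(2\pi n/L)+q^2}>0,\qquad q=e^{-s}.$$

On a torus it is a tensor product of ring matrices.

Fix $s_0$ by $s_0^\alpha=\Gamma(\alpha+1)/6$ and define

$$(K_1)_{xy}=\frac1{\Gamma(\alpha)}\int_0^{s_0}s^{\alpha-1}e^{-sr_{xy}}\,ds.$$

This matrix is positive semidefinite with diagonal $1/6$. The remainder $K_2$ has diagonal $-1/6$, and for $r_{xy}\ge1$

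$$0\le(K_2)_{xy}=\frac1{\Gamma(\alpha)}\int_{s_0}^\infty s^{\alpha-1}e^{-sr_{xy}}\,ds\le e^{-s_0(r_{xy}-1)}.$$

Its absolute row sums, and hence its norm, are bounded by a constant $C_0\ge1$. ∎

It follows that $\|K\|_1\le N/6+C_0N\le2C_0N$, which is Eq. (6). For $\alpha=0$ the eigenvalues are $N-1$ and $-1$, so Eq. (6) holds with $C_0=1$.

## III. Upper bounds on the effect of the hopping

Let $n$ be the occupation number of any mode. Since $n-\frac12\in\mathcal P_2$ has norm $1/2$, we have $\|[n,B]\|\le\ell(B)$. Summing over the eigenmodes of $T$ and over spin gives

$$\|[\hat T,B]\|\le2\|T\|_1\,\ell(B).\tag{S2}$$

Let $V_t$ be the propagator of a Hamiltonian $H+Z_s$. Differentiating $V_s^\dagger A(t-s)V_s$ with respect to $s$ gives

$$\|V_t^\dagger AV_t-A(t)\|\le\int_0^t\|[Z_s,A(t-s)]\|\,ds.\tag{S3}$$

**Proof of Theorem 1(a,b).** For (a), take $Z_s=\hat T$ in (S3), and use (S2), Eq. (6) and $\ell(A(s))\le3\ell(A)$.

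For (b), energy conservation gives $U(D_T(t)-D)=\hat T-e^{iH_Tt}\hat Te^{-iH_Tt}$. The norm of the right side is at most the spectral width of $\hat T$, which is $2\|T\|_1\le4C_0gN$. ∎

**Proof of Theorem 3(a).** Both $A$ and $H_T$ conserve particle number, so we may shift $T$ until the minimum in Eq. (5) is at $\mu=0$. Split $T=T_>+T_<$ spectrally, where $T_>$ contains the $m$ levels with $|\varepsilon_n|>E$. Then

$$N\delta=mE+\|T_<\|_1.$$

The unitary $R_s=e^{i\hat T_>s}$ is a product of $2m$ factors $1+(e^{i\phi}-1)n$. The commutator of each factor with $B$ has norm at most $2\ell(B)$. Therefore

$$\|R_sBR_s^\dagger-B\|\le4m\,\ell(B),\tag{S4}$$

however large the levels of $T_>$ are.

The propagator $V_t=R_te^{-iH_Tt}$ is generated by $H+Z_s$, with

$$Z_s=(R_sHR_s^\dagger-H)+\hat T_<.$$

The term in parentheses lies in $\mathcal P_4$, and by (S4) its norm is at most $4mE$. Together with (S2), this gives

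$$\|[Z_s,B]\|\le\big(16mE+2\|T_<\|_1\big)\ell(B)\le16N\delta\,\ell(B).$$

Finally, $A_T(t)=V_t^\dagger R_tAR_t^\dagger V_t$ differs from $V_t^\dagger AV_t$ by at most $4m\ell(A)\le4N\delta\,\ell(A)/E$. Equation (S3) now gives the first inequality in Eq. (8), and Eq. (7) gives the second. ∎

## IV. Lower bounds

Both arguments use the invariant sector with no spin-down fermions. There $D=0$, so the evolution is free for every $U$.

### A. Necessity of an accumulation point

Equation (8) shows that $\delta\to0$ implies shielding. Conversely, suppose that $T$ is shielded, and put $h_T=h+T$. On the polarized sector, a one-body operator $\hat b$ has norm at least $\|b\|_1/2$. Taking $A=\hat a$ therefore gives, for each $t$,

$$\sup_{a=a^\dagger,\ \|a\|\le1}\big\|e^{ih_Tt}ae^{-ih_Tt}-e^{iht}ae^{-iht}\big\|_1=o(N).\tag{S5}$$

Let $w_t=e^{ih_Tt}e^{-iht}$. Replacing $a$ by $e^{-iht}ae^{iht}$ shows that $\|[w_t,a]\|_1=o(N)$ uniformly in $a$. Every unitary $v$ equals $a_1+ia_2$ with Hermitian contractions $a_1,a_2$, so $\|w_t-v^\dagger w_tv\|_1=o(N)$ uniformly in $v$. Averaging over the unitary group gives $\|w_t-N^{-1}\operatorname{tr}w_t\|_1=o(N)$. Since $w_t$ is unitary, $|N^{-1}\operatorname{tr}w_t|\to1$.

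Next, we use

$$\frac d{ds}\big(e^{-iTs}w_s\big)=ie^{-iTs}[h,e^{ih_Ts}]e^{-ihs}.$$

By (S5) with $a=h/E$, the right side has trace norm $o(N)$ for each $s$. Dominated convergence gives $\|w_t-e^{iTt}\|_1=o(N)$. Hence $\varphi(t)=N^{-1}\operatorname{tr}e^{iTt}$ satisfies $|\varphi(t)|\to1$ for each $t$, and

$$\frac1{N^2}\sum_{n,n'}\frac{(\varepsilon_n-\varepsilon_{n'})^2}{E^2+(\varepsilon_n-\varepsilon_{n'})^2}=E\int_0^\infty e^{-Et}\big(1-|\varphi(t)|^2\big)\,dt\longrightarrow0.$$

Choose $\mu=\varepsilon_{n'}$ for the $n'$ with the smallest sum over $n$. Since $\min\{|x|,E\}^2\le2E^2x^2/(E^2+x^2)$, the Cauchy–Schwarz inequality gives $\delta\to0$. This proves Theorem 3(b). ∎

### B. A state that detects the power law

Take $T=gK$. The other sign only reverses the effect. Tile the lattice with $N/2$ nearest-neighbor pairs $(x_j,y_j)$, and put one spin-up fermion on each $x_j$. The one-body density matrix and the current along the pairs are

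$$\gamma=\sum_j|x_j\rangle\langle x_j|,\qquad a=i\sum_j\big(|x_j\rangle\langle y_j|-|y_j\rangle\langle x_j|\big),\qquad\|a\|=1.$$

Let $h_2=h+gK_2$ and $\Omega=\|h\|+C_0g$. Then

$$e^{ih_2t}ae^{-ih_2t}-e^{iht}ae^{-iht}=ig\int_0^te^{ih_2s}\big[K_2,e^{ih(t-s)}ae^{-ih(t-s)}\big]e^{-ih_2s}\,ds.$$

The integrand differs from $[K_2,a]$ by at most $4C_0\Omega t$ in norm, and $\|\gamma\|_1=N/2$. All entries of $K_1$ are at most $1/6$, so

$$i\operatorname{tr}\big(\gamma[K_2,a]\big)=2\sum_j(K_2)_{x_jy_j}\ge\tfrac56N.$$

Restoring $gK_1$ changes the one-body propagator by at most $gt\|K_1\|_1=gtN/6$ in trace norm. It therefore changes $\langle\hat a\rangle$ by at most $gtN/3$. Altogether,

$$\frac1N\big\langle\hat a_T(t)-\hat a(t)\big\rangle\ge gt\left(\frac56-\frac13-2C_0\Omega t\right)\ge\frac{gt}4\qquad(t\le t_*).$$

This is Eq. (9). Setting $h=0$ and $t=t_*$ gives Theorem 1(c).

If $g\ge g_0>0$ along a subsequence, then $t_*$ stays bounded while $gt_*$ stays bounded away from zero. Equation (8) then rules out $\delta\to0$. If instead $g\to0$, Eq. (6) gives $\delta\to0$. With part (b), this completes Theorem 3(c). ∎

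## V. Gaussian disorder and the Bethe lattice

We use two standard facts. For Gaussian $h$, the density of states converges in probability to the semicircle law $\rho$ on $[-2J,2J]$, and $\|h\|\le3J$ with probability tending to one [18]. On the tree, $\|h\|\le2J$, and the local density of states $\rho_z$ converges weakly to $\rho$ [19].

Set $E=3J+|U|$. Let $\theta$ be the indicator function of negative energies. Let $\omega_\gamma$ be the quasi-free state with one-body density matrix $\gamma$ for each spin.

### A. Analyticity in time

For $X\in\mathcal P_4$, the bound $\ell(H)\le E$ gives

$$\|\mathrm{ad}_H^nX\|\le E^n\,4\cdot6\cdots(2n+2)\,\|X\|=(2E)^n(n+1)!\,\|X\|.$$

Expand around any real time. Every expectation of $D(t)/N$, or of the evolved double occupancy of one site, is then analytic and bounded by $\sum_n(n+1)2^{-n}=4$ in the strip $|\operatorname{Im}t|<1/(4E)$.

By Montel's theorem, functions with this bound form a compact family. Convergence of every derivative at $t=0$ therefore implies uniform convergence on bounded time intervals. Passing to subsequences gives the same implication for convergence in probability.

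The dynamics on the infinite tree is the limit of the dynamics on finite balls. Each derivative at $t=0$ is eventually independent of the radius. Hence $\mathcal D^{(z)}$ exists and belongs to the same family.

### B. Polynomial initial states

Let $q$ be a polynomial and $D_o=n_{o\uparrow}n_{o\downarrow}$. We evaluate $\omega_{q(h)}(\mathrm{ad}_H^nD_o)$ by Wick's rule and represent each factor $h_{xy}$ by an edge:

- A commutator with $\hat h$ moves one fermion operator along a new edge.
- A commutator with $D$ adds two operators at an existing vertex.
- A contraction gives an entry of $q(h)$ or $1-q(h)$. Each power of $h$ joins two vertices by a path, and the zeroth power identifies them.

At every step, the number of operators plus edge ends at each vertex stays even. After sorting by which vertices coincide, we obtain a finite linear combination of the sums

$$S_G(o)=\sum_{\phi}\ \prod_{(u,v)\in G}h_{\phi(u)\phi(v)}.$$

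Here $G$ is a connected rooted multigraph with even degrees, and $\phi$ runs over injective maps that send the root to $o$. The coefficients do not depend on $h$, and they are polynomials in $U$ and in the coefficients of $q$.

Let $G$ have $n_v$ vertices and $n_e$ edges. Call it a *double tree* if it is a tree with every edge doubled. The following counting is standard for Wigner matrices [18,20].

*Tree.* The sum vanishes unless $G$ is a tree once multiplicities are ignored. Even degrees then force every multiplicity to be even, so $n_e\ge2(n_v-1)$. Also $S_G=J^{n_e}z^{n_v-1-n_e/2}(1+O(1/z))$. The limit is $J^{n_e}$ for double trees and zero otherwise.

*Gaussian matrix.* The mean of $N^{-1}\sum_oS_G(o)$ is $O(N^{n_v-1-n_e/2})$, and it vanishes unless every edge is repeated. In that case $n_v-1\le n_e/2$, with equality only for double trees, which contribute $J^{n_e}$.

In the variance, two copies of $G$ contribute only if they share an edge and every edge of their union is repeated. The union then has at most $n_e+1$ vertices. The variance is thus $O(N^{-2}N^{n_e+1}N^{-n_e})=O(1/N)$.

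Consequently, $\omega_{q(h)}(\mathrm{ad}_H^nD_o)$ on the tree and its site average for Gaussian $h$ have the same limit, which we call $M_n(q)$. At fixed degree, $M_n$ is continuous in the coefficients of $q$, and the convergence on the tree is uniform for bounded coefficients.

### C. The Fermi sea on the tree

The operator $\mathrm{ad}_H^nD_o$ is supported within distance $n$ of $o$. Its expectation in $\omega_{f(h)}$ involves only entries $f(h)_{xy}$ at distances $j\le2n$.

By symmetry, such an entry equals its average over the sphere of radius $j$ around $x$. The indicator vector of that sphere is a polynomial of degree $j$ in $h$, applied to $|x\rangle$. Hence $f$ may be replaced by $\Pi_zf$, its orthogonal projection in $L^2(\rho_z)$ onto polynomials of degree at most $2n$.

If $f$ is $\theta$ or a polynomial, the coefficients of $\Pi_zf$ converge to those of $\Pi f$, the corresponding projection in $L^2(\rho)$. By parts A and B, $\mathcal D_{\rm Bethe}$ exists, is analytic in the strip, and has derivatives $i^nM_n(\Pi\theta)$ at zero.

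Now let $p$ be a polynomial with $0\le p\le1$ on $[-3J,3J]$. The quench from $\omega_{p(h)}$ under $H$ has a limiting double occupancy $\mathcal D^p(t)$, the same for the tree and for Gaussian $h$. Its derivatives at zero are $i^nM_n(p)=i^nM_n(\Pi p)$.

Such polynomials can approximate $\theta$ in $L^1(\rho)$. In that limit $\Pi p\to\Pi\theta$, so part A gives

$$\mathcal D^p\to\mathcal D_{\rm Bethe}\quad\text{uniformly on bounded intervals.}\tag{S6}$$

### D. Removing the long-range term

**Lemma 3.** *For even $B$ and $0\le\gamma,\gamma'\le1$,*

$$|\omega_\gamma(B)-\omega_{\gamma'}(B)|\le4\,\ell(B)\,\|\gamma-\gamma'\|_1.$$

*Proof.* Let $c_f$ annihilate a normalized mode $f$ of one spin. The derivative of $\omega_\gamma(B)$ in the direction $|f\rangle\langle f|$ is $\omega_\gamma(\{c_f^\dagger,[c_f,B]\})$. For normal-ordered monomials this is the cofactor formula for the derivative of Wick's determinant, and the general case follows by linearity. Its modulus is at most $2\ell(B)$. Diagonalize $\gamma'-\gamma$, sum over both spins, and integrate along the segment from $\gamma$ to $\gamma'$. ∎

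Shift and split $T$ as in Sec. III. The shift does not change the Fermi sea. The part $T_>$ changes the resolvent by a matrix of rank at most $m$, so

$$\big\|(h+T-iE)^{-1}-(h-iE)^{-1}\big\|_1\le\frac{2m}E+\frac{\|T_<\|_1}{E^2}\le\frac{2N\delta}{E^2}.$$

By the Stone–Weierstrass theorem, $\|f(h+T)-f(h)\|_1=o(N)$ for every continuous $f$ that vanishes at infinity. In particular, the density of states of $h+T$ also converges to $\rho$. The projector $P$ onto its lowest $N/2$ levels therefore differs from $\theta(h+T)$ on $o(N)$ levels.

Choose a compactly supported continuous $f$ equal to $p$ on $[-3J,3J]$. Comparing $P$ in turn with $\theta(h+T)$, $f(h+T)$ and $f(h)=p(h)$ gives

$$N^{-1}\|P-p(h)\|_1\le\int|\theta-p|\,d\rho+o(1)$$

in probability.

Use Eq. (8) to remove $T$ from the evolution. Then use Lemma 3 and Eq. (7) to replace the initial state $\omega_P$ by $\omega_{p(h)}$. The result is

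$$|\mathcal D_N(t)-\mathcal D^p(t)|\le\delta\left[\frac4E+80\,t\,e^{12|U|t}\right]+20\,e^{12|U|t}\int|\theta-p|\,d\rho+o(1),$$

where $o(1)$ tends to zero in probability, uniformly on bounded time intervals. Let $N\to\infty$, then let $p\to\theta$ and use (S6). This proves Theorem 4. ∎
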